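\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainquestion}{Main Question}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F^2}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Complex Symmetry on the Fock Space]
{A Short Proof of the Classification of Complex Symmetric Weighted
Composition Operators on the Fock Space}
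\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sang and Zhao that classifies the
bounded complex symmetric weighted composition operators on
$\mathcal F_\alpha^2$, including their formula for the conjugation.
Necessity follows from the commutation relation between differentiation and
multiplication by $z$, applied to one vector. Sufficiency follows from the
translation invariance of area measure. No Gaussian integral is evaluated,
and no Gram matrices or cyclicity theorems are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha>0$ and let $dA$ be area measure on $\C$. The Fock space
$\mathcal F_\alpha^2$ is the Hilbert space of entire functions of finite
norm for the inner product
\[
 \ip fg_\alpha=\frac\alpha\pi\int_\C f(z)\overline{g(z)}
 e^{-\alpha|z|^2}\,dA(z);
\]
its basic theory can be found in \cite{Zhu}. Two entire functions
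$\Psi\not\equiv0$ and $\Phi$ determine the weighted composition operator
$W^{(\alpha)}_{\Psi,\Phi}f=\Psi\cdot(f\circ\Phi)$. We omit $\alpha$ from
the notation when it equals $1$. Le \cite{Le} showed that this operator can
be bounded only if
\[
 \Phi(z)=az+d,\qquad |a|\le1.
\]

An anti-linear map $C$ on a Hilbert space is a \emph{conjugation} if $C^2=I$
and $\ip{Cf}{Cg}=\ip gf$ for all $f,g$. Following Garcia and Putinar
\cite{GP}, we call a bounded operator $T$ \emph{complex symmetric} if
$CT^*=TC$ for some conjugation $C$.

Garcia and Hammond \cite{GH} investigated this property for weighted
composition operators on weighted Hardy spaces. On the Fock space, Hai and
Khoi \cite{HK} treated the conjugations that are themselves anti-linear
weighted composition operators, and Hai and Tien \cite{HT} studied such
conjugations in several variables. Han and Wang \cite{HW} showed that complex
symmetry is automatic for bounded composition operators with weight $1$.
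These works left open the following question.

\begin{mainquestion}
If the conjugation is allowed to be arbitrary, for which symbols is a bounded
operator $W^{(\alpha)}_{\Psi,\Phi}$ complex symmetric?
\end{mainquestion}

Sang and Zhao \cite{SZ} answered it. There are three cases.
\begin{enumerate}[label=\textbf{Case \arabic*.},leftmargin=*,itemsep=0.3em]
\item For $a=0$ the operator has rank one, and so is complex symmetric.
\item For $|a|=1$ the operator is normal, and so is complex symmetric.
\item For $0<|a|<1$ the problem reduces to bounded operators
$W=W_{\psi,\varphi}$ on $\F$ with
\begin{equation}\label{eq:form}
 \varphi(z)=az,\qquad \psi(z)=\frac{q(z)}{q(az)},\qquad
 q(z)=\exp(cz^2+bz),\qquad b,c\in\C.
\end{equation}
Equivalently, $\psi(z)=\exp(uz^2+vz)$ with $u=(1-a^2)c$ and $v=(1-a)b$.
\end{enumerate}

The two theorems below are those of \cite{SZ}. We state them for complex $c$,
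whereas \cite{SZ} first rotates the plane to make $c\ge0$. Define polynomials
$h_n$ by
\begin{equation}\label{eq:h}
 \exp\{t(z-\bar b)-\bar ct^2\}=\sum_{n\ge0}h_n(z)\frac{t^n}{n!}.
\end{equation}

\begin{theoremA}
Suppose that $W$ is bounded, has symbols \eqref{eq:form}, and $|c|<\frac12$.
Then, for all $n\ge0$,
\[
 \ker(W-a^nI)=\C\,z^nq,\qquad \ker(W^*-\bar a^nI)=\C\,h_n.
\]
\end{theoremA}

\begin{theoremB}
A bounded operator $W$ with symbols \eqref{eq:form} is complex symmetric if
and only if
\begin{equation}\label{eq:cond}
 |c|<\tfrac12\qquad\text{and}\qquad |b+4c\bar b|=|b|.
\end{equation}
When this holds, $JW^*=WJ$ for the conjugation
\begin{equation}\label{eq:J}
 (Jf)(z)=\frac{q(z)}{\pi\|q\|}\int_\C q(w)e^{\rho zw}\overline{f(w)}
 e^{-|w|^2}\,dA(w),
\end{equation}
where
\begin{equation}\label{eq:rho}
 \rho=\begin{cases}
 -2c-b/\bar b,& b\ne0,\\
 1,& b=c=0,\\
 i\sqrt{1-4|c|^2}\;c/|c|,& b=0,\ c\ne0.
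 \end{cases}
\end{equation}
\end{theoremB}

For real $c$ we have
\[
 |b+4c\bar b|^2-|b|^2=8c\bigl((1+2c)(\Re b)^2-(1-2c)(\Im b)^2\bigr).
\]
So for $c\ge0$, condition \eqref{eq:cond} takes the form given in \cite{SZ}:
\begin{equation}\label{eq:SZ}
 c=0,\qquad\text{or}\qquad 0<c<\frac12\quad\text{and}\quad
 \frac{(\Re b)^2}{1-2c}=\frac{(\Im b)^2}{1+2c}.
\end{equation}
The constant $\rho$ is also the same; see Remark~\ref{rem:rho}.

The only earlier proof of Theorem~B that we know of is the one in \cite{SZ}.
It establishes the norm convergence of two generating series, deduces
completeness of the eigenvectors from Izuchi's cyclicity theorem \cite{Iz},
evaluates Gaussian integrals to find moments and Gram matrices, and then
builds $J$ from a biorthogonal system. We replace these steps by two
observations.
\begin{itemize}[leftmargin=2em,itemsep=0.3em]
\item If $CW^*=WC$ and $f=C1$, then $f$, $zf$ and $f'$ all lie in the plane
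with orthonormal basis $C1$, $Cz$. Writing the commutation relations in this
basis gives \eqref{eq:cond}.
\item Under \eqref{eq:cond}, the function
$|q(z)q(w)e^{\rho zw}|^2e^{-|z|^2-|w|^2}$ of $z$ is merely translated when
$w$ changes. Its integral is therefore independent of $w$, and this is enough
to make $J$ a conjugation.
\end{itemize}

We take from \cite{SZ} the reduction to \eqref{eq:form}, the formula for $J$,
and the idea of testing $C$ on the first two eigenvectors; for matrices, such
tests appear in \cite{BG}. The commutation relations on $\F$ are classical
\cite{Ba}, as are unitary operators with Gaussian kernels \cite{DZ,Fo}. The
modulus of a general Gaussian kernel is expressed through a translated real
Gaussian in \cite[Section~2]{SZ2}, where it is used to study boundedness.
No result of \cite{SZ} or \cite{SZ2} is assumed here.

Section~2 contains the reductions, and Sections~3 and~4 prove Theorems~A
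and~B. Section~5 derives the classification on $\mathcal F_\alpha^2$
\cite[Theorem~5.1]{SZ}.

\section{Preliminaries and Reductions}

The reproducing kernels $K^{(\alpha)}_w(z)=e^{\alpha z\bar w}$ span a dense
subspace of $\mathcal F_\alpha^2$. They give the bound
$|f(z)|\le\|f\|_\alpha e^{\alpha|z|^2/2}$ and, for a bounded operator,
\begin{equation}\label{eq:adj}
 \bigl(W^{(\alpha)}_{\Psi,\Phi}\bigr)^*K_w^{(\alpha)}
 =\overline{\Psi(w)}\,K^{(\alpha)}_{\Phi(w)}.
\end{equation}
On $\F$ the monomials are orthogonal, $\|z^n\|^2=n!$, and
$\ip f{z^n}=f^{(n)}(0)$. If $f=\sum f_nz^n$, $zf$ and $f'$ belong to $\F$,
then
\begin{equation}\label{eq:ccr}
 \ip{zf}f=\ip f{f'},\qquad \|zf\|^2=\|f\|^2+\|f'\|^2.
\end{equation}
Indeed, both sides of the first identity equal
$\sum(n+1)!f_n\overline{f_{n+1}}$, and both sides of the second equal
$\sum(n+1)!|f_n|^2$.

\subsection{Step 1: The elementary cases}

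We quote the following from \cite[Proposition~2.1, Theorems~2.2 and~3.3]{Le}.
It is stated there for $\alpha=1$, and the unitary map
$f\mapsto f(\cdot/\sqrt\alpha)$ gives the general case.

\begin{proposition}\label{prop:Le}
If $W^{(\alpha)}_{\Psi,\Phi}$ is bounded, then $\Phi(z)=az+d$ with $|a|\le1$.
If moreover $|a|=1$, then $\Psi(z)=\Psi(0)e^{-\alpha a\bar dz}$ and the
operator is normal.
\end{proposition}

For $a=0$ the operator is $f\mapsto f(d)\Psi$. Every rank-one operator is
complex symmetric \cite[Corollary~5]{GW}, and so is every normal operator
\cite[Section~4.1]{GP}. This settles Cases~1 and~2.

\subsection{Step 2: The form of the weight}

The next lemma is known (see \cite{GH,HK,SZ}); we include the argument.

\begin{lemma}\label{lem:weight}
If $a\ne0$ and $W^{(\alpha)}_{\Psi,\Phi}$ is bounded and complex symmetric,
then $\Psi(z)=\exp(\beta z^2+\gamma z+\delta)$ with $|\beta|<\alpha/2$.
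\end{lemma}

\begin{proof}
The operator is injective because $\Phi$ is onto and $\Psi\not\equiv0$. By
complex symmetry its adjoint is injective too, so $\Psi$ has no zeros by
\eqref{eq:adj}. As the image of $1$, the function $\Psi$ lies in
$\mathcal F_\alpha^2$ and hence has order at most $2$. Hadamard's
factorization theorem gives the stated form. After a rotation making
$\beta\ge0$, the function $|\Psi(x+iy)|^2e^{-\alpha(x^2+y^2)}$ is the product
of $e^{(2\beta-\alpha)x^2+2x\Re\gamma}$ and a positive function of $y$.
Its integrability forces $2\beta<\alpha$.
\end{proof}

\subsection{Step 3: Unitary reduction}

Let $0<|a|<1$, let $p=d/(1-a)$ be the fixed point of $\Phi$, and let
$|\eta|=1$. By a change of variables,
\begin{equation}\label{eq:V}
 (Vf)(z)=e^{-\sqrt\alpha\,\bar p\eta z-\alpha|p|^2/2}
 f\bigl(p+\eta z/\sqrt\alpha\bigr)
\end{equation}
is a unitary map of $\mathcal F_\alpha^2$ onto $\F$.

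\begin{lemma}\label{lem:red}
Let $\Psi(z)=\exp(\beta z^2+\gamma z+\delta)$, and put
\begin{equation}\label{eq:bc}
 c=\frac{\eta^2\beta}{\alpha(1-a^2)},\qquad
 b=\eta\Bigl(\frac{2\beta p+\gamma}{1-a}-\alpha\bar p\Bigr).
\end{equation}
Then $VW^{(\alpha)}_{\Psi,\Phi}V^{-1}=\Psi(p)W$, where $W$ has the symbols
\eqref{eq:form} with $b/\sqrt\alpha$ in place of $b$.
\end{lemma}

\begin{proof}
Since $\Phi(p+\zeta)=p+a\zeta$,
\[
 \bigl(VW^{(\alpha)}_{\Psi,\Phi}f\bigr)(z)
 =\Psi\bigl(p+\eta z/\sqrt\alpha\bigr)e^{(a-1)\sqrt\alpha\,\bar p\eta z}
 \,(Vf)(az).
\]
The factor in front of $(Vf)(az)$ is
$\Psi(p)\exp\{(1-a^2)cz^2+(1-a)bz/\sqrt\alpha\}$.
\end{proof}

\subsection{Standing notation}

In Sections~3 and~4, $W$ is a bounded operator on $\F$ with symbols
\eqref{eq:form}, where $0<|a|<1$. No restriction is placed on $b$ or $c$
unless it is stated. The definition of $W$ can be written as
\begin{equation}\label{eq:inter}
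 (Wf/q)(z)=(f/q)(az).
\end{equation}

\section{Eigenvalues and eigenspaces}

Theorem~B will use only the cases $n=0,1$ of the following lemma, for which
$h_0=1$ and $h_1=z-\bar b$.

\begin{lemma}\label{lem:eig}
For every $n\ge0$ we have $\ker(W-a^nI)\subset\C\,z^nq$ and
$W^*h_n=\bar a^nh_n$.
\end{lemma}

\begin{proof}
By \eqref{eq:inter}, $W$ multiplies the $m$th Taylor coefficient of $f/q$ by
$a^m$. The powers of $a$ are distinct, which proves the inclusion.

Put $r_j=(1/q)^{(j)}(0)$. By \eqref{eq:h},
$h_n=\sum_{j=0}^n\binom nj\overline{r_{n-j}}\,z^j$, a monic polynomial of
degree $n$. Leibniz's rule gives $\ip f{h_n}=(f/q)^{(n)}(0)$. Hence
$\ip{Wf}{h_n}=a^n\ip f{h_n}$ for all $f\in\F$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Since $|c|<\frac12$, we have $z^nq\in\F$, and \eqref{eq:inter} shows that
$W(z^nq)=a^nz^nq$. This gives the first equality.

For the second, fix $c'$ with $|c|<c'<\frac12$. For all large $j$,
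\[
 |(W^jz^m)(z)|=|a|^{jm}|z|^m\Bigl|\frac{q(z)}{q(a^jz)}\Bigr|
 \le|a|^{jm}|z|^me^{c'|z|^2+2|b||z|},
\]
so $\|W^jz^m\|=O(|a|^{jm})$ as $j\to\infty$. If $W^*g=\bar a^ng$ and $m>n$,
then $\ip{z^m}g=a^{-jn}\ip{W^jz^m}g\to0$. Thus $g$ is a polynomial of degree
at most $n$, that is, a linear combination of $h_0,\dots,h_n$. These are
eigenvectors of $W^*$ with distinct eigenvalues, so $g\in\C\,h_n$.
\end{proof}

\section{Proof of Theorem B}

\begin{lemma}\label{lem:nec}
If $W$ is complex symmetric, then \eqref{eq:cond} holds.
\end{lemma}

\begin{proof}
Let $CW^*=WC$. The vectors $g_0=C1$ and $g_1=Cz$ are orthonormal. By
Lemma~\ref{lem:eig}, $C1$ and $C(z-\bar b)$ are nonzero multiples of $q$ and
$zq$ respectively. So there is $\sigma\ne0$ such that
\[
 g_0'=(b+2cz)g_0,\qquad g_1-bg_0=\sigma zg_0.
\]
For $f=\sigma g_0$ this says that
\[
 zf=g_1-bg_0,\qquad f'=2cg_1+(\sigma-2c)bg_0,
\]
and the two identities \eqref{eq:ccr} become
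\begin{align}
 -\bar\sigma b&=\sigma(\bar\sigma-2\bar c)\bar b,\label{eq:one}\\
 1+|b|^2&=|\sigma|^2+4|c|^2+|\sigma-2c|^2|b|^2.\label{eq:two}
\end{align}
Taking moduli in \eqref{eq:one} gives $|\sigma-2c||b|=|b|$. Then
\eqref{eq:two} reduces to $|\sigma|^2+4|c|^2=1$, and so $|c|<\frac12$.
If $b=0$, we are done.

If $b\ne0$, then $|\sigma-2c|^2=1=|\sigma|^2+4|c|^2$, that is,
$\sigma\bar c=-\bar\sigma c$. Now \eqref{eq:one} reads
$b=-(\sigma+2c)\bar b$. Hence $b+4c\bar b=-(\sigma-2c)\bar b$, which has
modulus $|b|$.
\end{proof}

For the converse we use a standard polarization argument.

\begin{lemma}\label{lem:kernel}
Let $E$ be entire on $\C^2$ with $E(z,w)=E(w,z)$, and put $E_w=E(\cdot,w)$.
If $\|E_w\|^2=e^{|w|^2}$ for all $w$, then $(Jf)(z)=\ip{E_z}f$ defines a
conjugation on $\F$, and $JK_w=E_w$.
\end{lemma}

\begin{proof}
The function $w\mapsto\ip{E_w}f$ is entire when $f$ is a reproducing kernel.
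As $\|E_w\|$ is locally bounded, it is entire for every $f\in\F$. Therefore
$G(w,u)=\ip{E_w}{E_{\bar u}}-e^{wu}$ is entire in each variable, and hence on
$\C^2$. By hypothesis $G(x+iy,x-iy)=0$ for real $x,y$, so $G\equiv0$. In other
words,
\[
 \ip{E_w}{E_u}=e^{w\bar u}=\ip{K_u}{K_w}.
\]
Thus $K_w\mapsto E_w$ extends to an anti-linear map $J$ on $\F$ with
$\ip{Jf}{Jg}=\ip gf$. The symmetry of $E$ gives $\ip{Jf}g=\ip{Jg}f$, first
for reproducing kernels and then for all $f,g$. It follows that
$\ip{J^2f}g=\ip{Jg}{Jf}=\ip fg$, so $J^2=I$. Finally,
$(Jf)(z)=\ip{Jf}{K_z}=\ip{JK_z}f=\ip{E_z}f$.
\end{proof}

\begin{lemma}\label{lem:norm}
Assume \eqref{eq:cond}, and define $\rho$ by \eqref{eq:rho}. Then
\[
 E(z,w)=\frac{q(z)q(w)e^{\rho zw}}{\|q\|}
\]
satisfies the hypotheses of Lemma~\ref{lem:kernel}.
\end{lemma}

\begin{proof}
As $|c|<\frac12$, we have $q\in\F$, and only the norm of $E_w$ needs
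attention. In each case of \eqref{eq:rho},
\begin{equation}\label{eq:unit}
 |2c+\rho|=|2c-\rho|=1,\qquad b=-(2c+\rho)\bar b.
\end{equation}
For $b=0$ this is immediate; for $b\ne0$, note that
$2c-\rho=(b+4c\bar b)/\bar b$. Also $\rho\ne0$, because $|2c|<1$.

Choose unimodular $\xi,\zeta$ with $\xi^2=2c+\rho$ and $\zeta^2=2c-\rho$.
The last equation in \eqref{eq:unit} says that $b=ir\xi$ for some real $r$.
With $s=\xi(z+w)$ and $t=\zeta(z-w)$, we have
\[
 q(z)q(w)e^{\rho zw}=\exp\Bigl(\frac{s^2+t^2}4+irs\Bigr),\qquad
 |z|^2+|w|^2=\frac{|s|^2+|t|^2}2.
\]
Since $\Re(s^2)-|s|^2=-2(\Im s)^2$, and likewise for $t$,
\begin{equation}\label{eq:key}
 \bigl|q(z)q(w)e^{\rho zw}\bigr|^2e^{-|z|^2-|w|^2}
 =\exp\bigl(-(\Im s)^2-2r\Im s-(\Im t)^2\bigr).
\end{equation}

Because $\rho\ne0$, we have $\xi\ne\pm\zeta$, so
$\Lambda z=(\Im(\xi z),\Im(\zeta z))$ is a real-linear bijection of $\C$ onto
$\R^2$. Moreover,
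\[
 (\Im s,\Im t)=\Lambda z+\bigl(\Im(\xi w),-\Im(\zeta w)\bigr).
\]
As a function of $z$, \eqref{eq:key} is therefore a translate of the function
obtained for $w=0$. Its integral with respect to $dA(z)$ is thus
$\pi\|q\|^2$ for every $w$. This is the identity $\|E_w\|^2=e^{|w|^2}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Necessity is Lemma~\ref{lem:nec}. Conversely, assume \eqref{eq:cond}. By
Lemmas~\ref{lem:kernel} and~\ref{lem:norm}, formula \eqref{eq:J}, which is
$(Jf)(z)=\ip{E_z}f$, defines a conjugation with $JK_w=E_w$. Using
\eqref{eq:adj} and $\psi(z)q(az)=q(z)$, we find
\[
 (JW^*K_w)(z)=\psi(w)E(z,aw)=\frac{q(z)q(w)e^{a\rho zw}}{\|q\|}
 =\psi(z)E(az,w)=(WJK_w)(z).
\]
The kernels span a dense subspace, so $JW^*=WJ$.
\end{proof}

\begin{remark}\label{rem:rho}
Let $c\ge0$ and $D=1-4c^2$. For $b=0$, \eqref{eq:rho} is the definition used
in \cite{SZ}. For $b\ne0$, that paper takes $\rho=-b/L$ with
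$L=(\bar b+2cb)/D$. Our $\rho$ satisfies $\bar\rho b=-DL$ by \eqref{eq:rho},
and $|\rho|^2=D$ by \eqref{eq:unit} and the parallelogram law. Hence
$\rho L=-b$, and the two conjugations coincide.
\end{remark}

\section{Complete classification}

\begin{theorem}\label{thm:full}
Let $\alpha>0$, $\Psi\not\equiv0$, and suppose that
$W^{(\alpha)}_{\Psi,\Phi}$ is bounded on $\mathcal F_\alpha^2$, so that
$\Phi(z)=az+d$ with $|a|\le1$. The operator is complex symmetric exactly in
the following cases.
\begin{enumerate}[label=\textup{(\Roman*)},leftmargin=3em,itemsep=0.3em]
\item $a=0$. The operator then has rank one.
\item $|a|=1$. Then $\Psi(z)=\Psi(0)e^{-\alpha a\bar dz}$ and the operator is
normal.
\item $0<|a|<1$, $\Psi(z)=\exp(\beta z^2+\gamma z+\delta)$ with
$|\beta|<\alpha/2$, and the numbers $b,c$ in \eqref{eq:bc} satisfy
\eqref{eq:cond}. Here $p=d/(1-a)$, and $\eta$ is any unimodular constant.
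\end{enumerate}
In case \textup{(III)}, let $q_\alpha(z)=\exp(\alpha cz^2+bz)$ and let $\rho$
be given by \eqref{eq:rho}. Then the operator is symmetric with respect to the
conjugation
\begin{multline}\label{eq:Calpha}
 (C_\alpha f)(z)=
 \frac{\alpha e^{\alpha\bar pz-\alpha|p|^2}q_\alpha(\bar\eta(z-p))}
 {\pi\|q_\alpha\|_\alpha}\\
 \times\int_\C q_\alpha(w)
 e^{\alpha\rho\bar\eta(z-p)w-\alpha p\bar\eta\bar w}\,
 \overline{f(p+\eta w)}\,e^{-\alpha|w|^2}\,dA(w).
\end{multline}
\end{theorem}

\begin{proof}
Cases (I) and (II) were settled in Step~1 of Section~2. Let $0<|a|<1$. By
Lemma~\ref{lem:weight} we may assume that $\Psi$ has the form in (III), and
then Lemma~\ref{lem:red} gives $VW^{(\alpha)}_{\Psi,\Phi}V^{-1}=\Psi(p)W$.
Multiplying an operator by a nonzero scalar does not change the conjugations
for which it is symmetric. Replacing $b$ by $b/\sqrt\alpha$ changes neither
\eqref{eq:cond} nor \eqref{eq:rho}. So Theorem~B yields the criterion in
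(III), with the conjugation $C_\alpha=V^{-1}JV$.

Here $J$ is built from $q(z)=q_\alpha(z/\sqrt\alpha)$, whose norm is
$\|q_\alpha\|_\alpha$. By \eqref{eq:V},
\begin{align*}
 (V^{-1}g)(z)&=e^{\alpha\bar pz-\alpha|p|^2/2}
 g\bigl(\sqrt\alpha\,\bar\eta(z-p)\bigr),\\
 \overline{(Vf)(\sqrt\alpha\,w)}
 &=e^{-\alpha p\bar\eta\bar w-\alpha|p|^2/2}\,\overline{f(p+\eta w)}.
\end{align*}
Substituting $\sqrt\alpha\,w$ for $w$ in \eqref{eq:J} now gives
\eqref{eq:Calpha}.
\end{proof}

\begin{remark}
Choose $\eta$ so that $c=|\beta|/(\alpha|1-a^2|)$. Then \eqref{eq:cond} is
\eqref{eq:SZ}, and case (III) requires that either $\beta=0$, or
\[
 0<|\beta|<\frac\alpha2|1-a^2|\qquad\text{and}\qquad
 \frac{(\Re b)^2}{1-2c}=\frac{(\Im b)^2}{1+2c}.
\]
Together with Remark~\ref{rem:rho}, this recovers \cite[Theorem~5.1]{SZ} in
its original form.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BG}
L. Balayan and S. R. Garcia,
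\emph{Unitary equivalence to a complex symmetric matrix: geometric criteria},
Oper. Matrices \textbf{4} (2010), 53--76.

\bibitem{Ba}
V. Bargmann,
\emph{On a Hilbert space of analytic functions and an associated integral
transform, Part I}, Comm. Pure Appl. Math. \textbf{14} (1961), 187--214.

\bibitem{DZ}
X. Dong and K. Zhu,
\emph{Canonical integral operators on the Fock space},
Math. Z. \textbf{306} (2024), Paper No.~64.

\bibitem{Fo}
G. B. Folland, \emph{Harmonic Analysis in Phase Space},
Princeton University Press, 1989.

\bibitem{GH}
S. R. Garcia and C. Hammond,
\emph{Which weighted composition operators are complex symmetric?},
Oper. Theory Adv. Appl. \textbf{236} (2014), 171--179.

\bibitem{GP}
S. R. Garcia and M. Putinar,
\emph{Complex symmetric operators and applications},
Trans. Amer. Math. Soc. \textbf{358} (2006), 1285--1315.

\bibitem{GW}
S. R. Garcia and W. R. Wogen,
\emph{Some new classes of complex symmetric operators},
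Trans. Amer. Math. Soc. \textbf{362} (2010), 6065--6077.

\bibitem{HK}
P. V. Hai and L. H. Khoi,
\emph{Complex symmetry of weighted composition operators on the Fock space},
J. Math. Anal. Appl. \textbf{433} (2016), 1757--1771.

\bibitem{HT}
P. V. Hai and P. T. Tien,
\emph{Complex symmetry in the Fock space of several variables},
Linear Algebra Appl. \textbf{695} (2024), 49--74.

\bibitem{HW}
K. Han and M. Wang,
\emph{Weighted composition operators on the Fock space},
Sci. China Math. \textbf{65} (2022), 111--126.

\bibitem{Iz}
K. H. Izuchi,
\emph{Cyclic vectors in the Fock space over the complex plane},
Proc. Amer. Math. Soc. \textbf{133} (2005), 3627--3630.

\bibitem{Le}
T. Le,
\emph{Normal and isometric weighted composition operators on the Fock space},
Bull. Lond. Math. Soc. \textbf{46} (2014), 847--856.

\bibitem{SZ}
Y. Sang and L. Zhao,
\emph{A characterization of complex symmetric weighted composition operators
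on the Fock space}, arXiv:2608.13832 (2026).

\bibitem{SZ2}
Y. Sang and L. Zhao,
\emph{Boundedness and compactness of Gaussian integral operators between Fock
spaces}, arXiv:2610.28279 (2026).

\bibitem{Zhu}
K. Zhu, \emph{Analysis on Fock Spaces},
Graduate Texts in Mathematics 263, Springer, 2012.

\end{thebibliography}

\end{document}
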